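\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\jj}{{\vec{\jmath}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\GL}{GL}

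\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\title{An elementary proof of strong positivity for quantum theta bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davison and Mandel used Donaldson--Thomas theory to show that the quantum theta functions of a skew-symmetric quantum cluster algebra are universally positive and atomic, and have positive structure constants. We give an elementary proof of their full theorem, including the pre-Lefschetz property of the coefficients. The geometric input is replaced by two filtrations of a polynomial ring, which express the outgoing walls at a joint of a scattering diagram as polynomial functors of the incoming walls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
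\tableofcontents

\section{Introduction}

A central problem about the cluster algebras of Fomin and Zelevinsky \cite{FZ} is to find bases which contain the cluster monomials and have non-negative structure constants. Gross--Hacking--Keel--Kontsevich \cite{GHKK} built such bases from scattering diagrams, in general after completing the algebra. Davison and Mandel \cite{DM} did the same for the skew-symmetric quantum cluster algebras of \cite{BZ,FG}. Their proof rests on the Donaldson--Thomas (DT) theory of quivers, and through it on the decomposition theorem and the hard Lefschetz theorem for intersection cohomology.

We prove every clause of their main theorem without DT theory. Its place is taken by two lemmas on polynomials, proved by divisibility and degree counting.

\subsection{Main results}\label{sec:main}

Fix a skew-symmetric seed. This is a lattice $N$ with a basis $(e_i)$, some of whose members are declared frozen, and a rational skew form $\{\cdot,\cdot\}$ such that $\{e_i,e_j\}\in\Z$ unless both vectors are frozen. Let $M=N^*$. For $\cV=\cA$ or $\cX$ we define lattices $L_\cV\subset L$, a rational skew form $\omega$ on $L$, and vectors $v_i\in L_\cV$ indexed by the \emph{unfrozen} $i$.
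\begin{itemize}
\item For $\cV=\cA$, take $L_\cA=L=M$ and $v_i=\{e_i,\cdot\}$, and let $\omega$ be a compatible form, i.e., $\omega(\cdot,v_i)=e_i$.
\item For $\cV=\cX$, take $L_\cX=N\subset L=N\oplus M$ and $v_i=e_i$, with
$\omega((n,m),(n',m'))=\{n,n'\}+m'(n)-m(n')$.
\end{itemize}
In both cases the linear forms $\omega(\cdot,v_i)$ are part of a basis of $L^*$. So the second triple $(L,\omega,(v_i))$ is an instance of the first, namely the one with principal coefficients.

Write $\N=\Z_{\geq0}$, $L_0=\bigoplus\Z v_i$, $L_0^\oplus=\bigoplus\N v_i$ and $L_0^+=L_0^\oplus\setminus\{0\}$. Define $\kappa\colon L_0/2L_0\to\Z/2$ by
\begin{equation}\label{eq:kappa}
\kappa(v_i)=1,\qquad \kappa(v+w)=\kappa(v)+\kappa(w)+\omega(v,w).
\end{equation}
Choose $D\geq1$ with $D\omega$ integral and put $\Z_t=\Z[t^{\pm1/D}]$. An element of $\Z_t$ is \textbf{positive} if its coefficients lie in $\N$. It is \textbf{bar-invariant} if it is fixed by $t\mapsto t^{-1}$, and \textbf{pre-Lefschetz} if it is a sum of terms $t^{2a}$ and $t^{2a}(t+t^{-1})$ with $a\in\Z$. It has \textbf{parity} $\varepsilon$ if all its exponents are integers congruent to $\varepsilon$ modulo $2$.

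Let $\widehat\cV$ be the algebra of series $\sum_{p\in L_\cV}a_pz^p$, with $a_p\in\Z_t$, which are supported on finitely many translates of $L_0^\oplus$. The product is $z^pz^q=t^{\omega(p,q)}z^{p+q}$. For $0\neq v\in L_0$ put $\Psi(z^v)=\prod_{j\geq1}(1+t^{2j-1}z^v)^{-1}$. Conjugation by $\Psi(z^v)$ defines an automorphism of the skew-field of fractions of the Laurent polynomials, with
\begin{equation}\label{eq:AdPsi}
\Ad_{\Psi(z^v)}(z^p)=z^p\prod_{j=1}^{\omega(v,p)}(1+t^{2j-1}z^v)\qquad\text{if }\omega(v,p)\geq0.
\end{equation}
Start from the tuple $(v_i')=(v_i)$. Mutation at $j$ applies $\Ad_{\Psi(z^{v_j'})}^{-1}$ and then changes the tuple by
\begin{equation}\label{eq:mut}
v_j'\mapsto-v_j',\qquad v_i'\mapsto v_i'+[\omega(v_i',v_j')]_+v_j'\quad(i\neq j),
\end{equation}
where $[a]_+=\max(a,0)$. A sequence $\jj$ of mutations gives a composite automorphism $\mu_\jj$. A \textbf{global monomial} is an element $f\in\widehat\cV$ such that every $\mu_\jj(f)$, including $f$ itself, is a Laurent polynomial, and one of them is a monomial $z^q$.

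The scattering diagram of the seed gives a chart $\iota_\cQ\colon\widehat\cV\to\widehat\cV$ for each generic point $\cQ$ of $L_{\cV,\R}$ or of $L_\R$, cf.\ \S\ref{sec:charts}. The first family is the \textbf{scattering atlas}. The second differs from it only for $\cV=\cX$, and is then the \textbf{principal coefficients scattering atlas}. A nonzero element is \textbf{universally positive} for an atlas if it has positive coefficients in every chart. It is \textbf{atomic} if, in addition, it is not a sum of two universally positive elements.

\begin{thm}[{\cite[Thm.~1.1]{DM}}]\label{thm:main}
The quantum theta functions $\vartheta_p$, $p\in L_\cV$, have the following properties.
\begin{enumerate}
\item They form a topological $\Z_t$-basis of $\widehat\cV$ which contains all global monomials.
\item In every chart of either atlas,
\[
\iota_\cQ(\vartheta_p)=\sum_{v\in L_0^\oplus}c_{p,v,\cQ}\,z^{p+v},\qquad c_{p,0,\cQ}=1,
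\]
where $c_{p,v,\cQ}\in\N[t^{\pm1}]$ is bar-invariant, pre-Lefschetz and of parity $\kappa(v)+\omega(v,p)$.
\item In $\vartheta_{p_1}\vartheta_{p_2}=\sum_p\alpha(p_1,p_2;p)\vartheta_p$, each $\alpha(p_1,p_2;p)$ is positive. It vanishes unless $p\in p_1+p_2+L_0^\oplus$, and $\alpha(p_1,p_2;p_1+p_2)=t^{\omega(p_1,p_2)}$.
\item For either atlas, the atomic elements are exactly the $t^a\vartheta_p$ with $a\in\frac1D\Z$.
\end{enumerate}
\end{thm}

The factor $t^a$ in (4) is left implicit in \cite{DM}. The normalization $c_{p,0,\cQ}=1$ removes it.

\subsection{Positivity for scattering diagrams from polynomial rings}

As in \cite{GHKK,DM}, the theorem follows once the functions on the walls are known to be positive. Consistency at a joint says that a product of plethystic exponentials, ordered by increasing slope, equals another such product ordered by decreasing slope. One must show that this reordering preserves positivity.

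Each coefficient of the first product is the character of a space of invariants built from a polynomial ring $\Q[x_s:s\in S]$. We decompose this ring into pieces indexed by the set partitions of $S$, equivariantly for the permutations involved. Taking invariants then produces the second product.

Since invariants are taken last, the output is a polynomial functor of the input. This gives the pre-Lefschetz property. The substitute for hard Lefschetz is the fact that an irreducible polynomial representation of $\GL_2$ of odd degree has even dimension.

\subsection{Context and earlier work}

The proof in \cite{DM} perturbs the diagram to reduce to two initial walls. It treats that case with stability scattering diagrams \cite{Bri} and the integrality theorems of \cite{DMe,MR}.

The closest work to ours is \cite[\S3]{OAI}, where a positive reordering theorem is proved algebraically and used to obtain positive walls. That proof works in the shuffle algebra of \cite{KS11}. It constructs a coproduct on an auxiliary associated graded algebra, applies a PBW decomposition, and splits the primitive elements into strings. Its output is a possibly infinite list of factors, with no assertion about the pre-Lefschetz property. Here there is no shuffle product, coproduct or PBW theorem. Lemma \ref{lem:deg} replaces those steps by computing the image of one leading-term map.

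Several ingredients have precedents. Efimov \cite{Ef} gave the first algebraic proof of DT positivity, for symmetric quivers. Our rings $R(S)$ are the semistable quotients of Franzen--Reineke \cite{FR} for the dimension vector $(1,\dots,1)$, and Lemma \ref{lem:HN} is the Harder--Narasimhan decomposition of \cite{Rei,KS11,FR} in that case. Passing to such dimension vectors is the idea of abelianization \cite{MPS}. Degree bounds like those defining our spaces $V(S)$ are used by Jindal--Negu\c{t} \cite{JN} to describe BPS Lie algebras. Tang \cite{Tang} obtains polynomial functoriality for star quivers from Springer theory and \cite{DMe}, and uses it to divide by quantum integers. Our \S\ref{sec:pL} is in the same spirit, and its last step is a variant of the change of lattice trick of \cite{GHKK}. The induction in \S\ref{sec:flow} follows the attractor flow of \cite{KS14}. The passage from walls to theta functions in \S\S\ref{sec:theta}--\ref{sec:cluster} follows \cite{GHKK,Man17,DM}, and is included for completeness.

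\subsection{Logical structure of the paper}

The result on walls is Theorem \ref{thm:walls}. We deduce Theorem \ref{thm:main} from it in \S\S\ref{sec:theta}--\ref{sec:cluster}. In \S\ref{sec:red} we reduce Theorem \ref{thm:walls} to the reordering statement, Theorem \ref{thm:reorder}. This is proved in \S\ref{sec:poly}, which uses only the notation of \S\ref{sec:graded} and \S\ref{sec:reorder}.

We quote three results, all older than \cite{DM}, and none concerning quantum positivity. Theorems \ref{thm:exist} and \ref{thm:CPS} say that the scattering diagram and the theta functions are well defined. Theorem \ref{thm:classical} describes the classical cluster chambers, and is used only for global monomials.

\section{Quantum scattering diagrams}

\subsection{Laurent polynomials and graded spaces}\label{sec:graded}

Put $[n]_t=(t^n-t^{-n})/(t-t^{-1})$ and
\[
\cJ=(1+t^2)\,\N[t^{\pm1}].
\]
The set $\cJ$ is closed under sums and under multiplication by $\N[t^{\pm1}]$, and it contains $[n]_t$ for even $n\geq0$. A positive polynomial of parity $0$ is pre-Lefschetz, and so is an element of $\cJ$ of parity $1$.

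A \textbf{graded space} is a $\Z$-graded $\Q$-vector space $U$ which is bounded below and has finite-dimensional pieces. Its character is $\ch U=\sum_j(\dim U^j)t^j\in\N((t))$. For $d\in\N^r$ and graded spaces $U_1,\dots,U_r$, the group $\fS_d=\prod_i\fS_{d_i}$ acts on $U^{\otimes d}=\bigotimes_iU_i^{\otimes d_i}$ by permuting factors, without signs.

\begin{lem}\label{lem:GL2}
Let $X$ be a graded representation of $\fS_d$. Suppose that there are $j$ indices $i$ for which $d_i$ is odd and $\ch U_i\in\cJ$. Then $\ch(X\otimes U^{\otimes d})^{\fS_d}\in(1+t^2)^j\,\N((t))$.
\end{lem}

\begin{proof}
For these indices write $U_i=U_i^\circ\otimes\Q^2$, with $\Q^2$ in degrees $0$ and $2$. Forget the grading on the copies of $\Q^2$. Each graded piece of the space of invariants is then a polynomial representation of $\GL_2^j$, homogeneous of odd degree in each factor. We recover the character by taking the trace of $\mathrm{diag}(1,t^2)$ in every factor. An irreducible representation of $\GL_2$ of odd degree is $\det^a\otimes\Sym^{2b+1}$, and on it this trace is $t^{2a}(1+t^2)(1+t^4+\dots+t^{4b})$.
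\end{proof}

\subsection{The plethystic exponential}

Let $\cO=\Q[t^{\pm1},[n]_t^{-1}:n\geq1]\subset\Q((t))$. Its elements are rational functions with no pole in $0<|t|<1$ or at $t=1$. The elements $\hat z^v=z^v/(t-t^{-1})$ satisfy $[\hat z^v,\hat z^w]=[\omega(v,w)]_t\hat z^{v+w}$. So $\fg=\prod_{v\in L_0^+}\cO\hat z^v$ is a Lie algebra, with group $G=\exp\fg$. It contains the quantum torus Lie algebra of \cite{DM}. It acts on series by $[\hat z^v,z^p]=[\omega(v,p)]_tz^{v+p}$, and setting $t=1$ in these formulas gives the classical setting of \cite{GHKK}.

For $\Omega\in\Q((t))$ and $v\in L_0^+$, define
\begin{equation}\label{eq:E}
\EE(-\Omega z^v)=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}{n[n]_t}\,\Omega\big(-(-t)^n\big)\,\hat z^{nv}\Big).
\end{equation}
This turns sums in $\Omega$ into products, and $\EE(-z^v)=\Psi(z^v)$. For $a\in\Z$ we have
\begin{equation}\label{eq:Eprod}
\EE(t^az^v)=\prod_{j\geq0}\phi_a(t^{a+1+2j}z^v),\qquad
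\phi_a(x)=\begin{cases}1+x&a\text{ even},\\(1-x)^{-1}&a\text{ odd}.\end{cases}
\end{equation}
The substitutions in \eqref{eq:E} preserve $\cO$, and the sum starts with $\Omega\hat z^v$. So each element of $G$ supported on a ray is uniquely a product $\prod_w\EE(-\Omega_wz^w)$ over the $w\in L_0^+$ on that ray, with $\Omega_w\in\cO$.

\subsection{Scattering diagrams}

The \textbf{degree} of $v=\sum a_iv_i$ is $|v|=\sum a_i$. Put $v^\perp=\{y\in L_\R:\omega(v,y)=0\}$. For $v\in L_0^+$ this is a hyperplane, and it determines the ray through $v$.

A \textbf{wall} is a rational polyhedral cone $\fd$ spanning some $v^\perp$, $v\in L_0^+$, together with an element $f_\fd\in G$ supported on the ray through $v$. It is \textbf{incoming} if $v\in\fd$. A scattering diagram is a set of walls, of which only finitely many are nontrivial up to any given degree. A path which crosses $\fd$ from $\omega(v,\cdot)>0$ to $\omega(v,\cdot)<0$ picks up $f_\fd$, and a crossing in the other direction picks up $f_\fd^{-1}$. Later crossings are multiplied on the left. The diagram is \textbf{consistent} if these path-ordered products depend only on the endpoints. Two diagrams are equivalent if they have the same path-ordered products.

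\begin{thm}[{\cite{KS06,GS,KS14}; see \cite[Thm.~1.21]{GHKK}}]\label{thm:exist}
Up to equivalence, there is a unique consistent scattering diagram $\fD$ whose incoming walls are the $(v_i^\perp,\Psi(z^{v_i}))$.
\end{thm}

By uniqueness, $\fD$ is the diagram used in \cite{DM}. Its classical limit is the diagram of \cite{GHKK}.

A point of a rational vector space is \textbf{generic} if it lies in no rational hyperplane of that space. For generic $y\in v^\perp$, write the product of the functions on all walls through $y$ as
\[
f_y=\prod_{w\in L_0^+\cap\R v}\EE(-\Omega_w(y)z^w),\qquad\Omega_w(y)\in\cO.
\]
It depends only on the equivalence class of $\fD$.

\subsection{Main result for scattering diagrams}

\begin{thm}\label{thm:walls}
Let $v\in L_0^+$, and let $y\in v^\perp$ be generic.
\begin{enumerate}
\item[(a)] $\Omega_v(y)$ lies in $\N[t^{\pm1}]$ and has parity $\kappa(v)+1$.
\item[(b)] If $\kappa(v)=0$ and $v\notin2L_0$, then $\Omega_v(y)\in\cJ$.
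\item[(c)] $\Omega_v(y)$ is bar-invariant.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (a) and (b) are proved in \S\ref{sec:red}. For (c), the map $a(t)\hat z^v\mapsto a(t^{-1})\hat z^v$ is an automorphism of $\fg$ as a Lie algebra over $\Q$. By \eqref{eq:E}, it takes $\EE(-\Omega(t)z^v)$ to $\EE(-\Omega(t^{-1})z^v)$. It fixes the incoming walls, so it fixes each $f_y$ by uniqueness.
\end{proof}

\section{Broken lines and theta bases}\label{sec:theta}

\subsection{Definitions}\label{sec:charts}

Let $p\in L$, and let $\cQ\in L_\R$ be generic. A \textbf{broken line} with ends $(p,\cQ)$ is a piecewise linear path $(-\infty,0]\to L_\R$ with finitely many pieces, ending at $\cQ$. Each piece carries a monomial $cz^q$ and has velocity $-q$, and the first monomial is $z^p$. Each bend is at a generic point $y$ of some $v^\perp$. There $cz^q$ is replaced by another term of $\Ad_{f_y}^{\epsilon}(cz^q)$, where $\epsilon=\sgn\omega(v,q)$.

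Let $\vartheta_{p,\cQ}$ be the sum of the final monomials of these broken lines. Each bend adds an element of $L_0^+$ to the exponent. Tracing backwards from $\cQ$, we see that finitely many broken lines have a given final exponent. Only the straight one has final exponent $p$.

\begin{thm}[{\cite{CPS}, \cite[Thm.~2.14]{Man21}}]\label{thm:CPS}
If $g$ is the path-ordered product from $\cQ$ to $\cQ'$, both generic, then $\vartheta_{p,\cQ'}=\Ad_g(\vartheta_{p,\cQ})$.
\end{thm}

Fix a generic $\cQ_0$ with $\omega(v_i,\cQ_0)<0$ for all $i$, and put $\vartheta_p=\vartheta_{p,\cQ_0}$. For generic $\cQ\in L_\R$, the chart $\iota_\cQ$ is conjugation by the path-ordered product from $\cQ_0$ to $\cQ$. Thus $\iota_\cQ(\vartheta_p)=\vartheta_{p,\cQ}$.

A generic point $\cQ$ of $L_{\cX,\R}$ may lie on walls. But such a wall has $\omega(v,L_\cX)=0$, so it acts trivially on $\widehat\cX$. The same definition therefore gives a chart $\iota_\cQ$ on $\widehat\cX$, and
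\begin{equation}\label{eq:near}
\text{each coefficient of $\iota_\cQ(f)$ equals that of $\iota_{\cQ'}(f)$ for generic $\cQ'\in L_\R$ close enough to $\cQ$.}
\end{equation}

\subsection{Properties preserved at a bend}

\begin{lem}\label{lem:bend}
Let $\Omega=\Omega_v(y)$, $b=\omega(v,q)\neq0$ and $\epsilon=\sgn b$. Write
\[
\Ad_{\EE(-\Omega z^v)}^{\epsilon}(z^q)=\sum_{k\geq0}c_kz^{q+kv}.
\]
Then $c_k$ is positive, bar-invariant and of parity $k(\kappa(v)+b)$. If this parity is odd, then $c_k\in\cJ$.
\end{lem}

\begin{proof}
We have $z^vz^q=t^{2b}z^qz^v$. So \eqref{eq:Eprod} gives
\[
\Ad_{\EE(-t^az^v)}^{\epsilon}(z^q)=z^q\prod_j\phi_a(t^{a+j}\,t^bz^v),
\]
where $t^j$ runs over the terms of $[|b|]_t$. Also $z^q(t^bz^v)^k=z^{q+kv}$. By Theorem \ref{thm:walls}(a), there is a graded space $U$ with $\ch U=[|b|]_t\Omega$. We conclude that $c_k=\ch\bigwedge^kU$ if $\kappa(v)=1$, and $c_k=\ch\Sym^kU$ if $\kappa(v)=0$. The first assertion follows, because $\ch U$ is bar-invariant of parity $\kappa(v)+b$.

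Suppose that $k$ and $\kappa(v)+b$ are odd. If $b$ is even, then $[|b|]_t\in\cJ$. If $b$ is odd, then $\kappa(v)=0$ and $v\notin2L_0$, so $\Omega\in\cJ$ by Theorem \ref{thm:walls}(b). In both cases $\ch U\in\cJ$, and Lemma \ref{lem:GL2} gives $c_k\in\cJ$.
\end{proof}

\subsection{Main results for theta functions}

\begin{prop}\label{prop:coeff}
Theorem \ref{thm:main}(2) holds, and the $\vartheta_p$, $p\in L_\cV$, form a topological basis of $\widehat\cV$.
\end{prop}

\begin{proof}
By \eqref{eq:near} we may take $\cQ$ generic in $L_\R$. At each bend, apply the factors of $f_y$ one at a time. This writes $c_{p,v,\cQ}$ as a finite sum of products of coefficients $c_k$ as in Lemma \ref{lem:bend}, so it is positive and bar-invariant. A step from the exponent $p+w$ to $p+w+kw'$ contributes the parity $k\kappa(w')+k\omega(w',p+w)$. By \eqref{eq:kappa}, this is the change in $\kappa(w)+\omega(w,p)$. Hence each product has parity $\kappa(v)+\omega(v,p)$. If this is odd, then some factor is odd, and the product lies in $\cJ$. This proves (2).

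In particular $\vartheta_p$ is $z^p$ plus terms with exponents in $p+L_0^+$. By unitriangularity, each $f\in\widehat\cV$ has a unique expansion $\sum a_p\vartheta_p$ supported on finitely many translates of $L_0^\oplus$. The coefficient $a_p\in\Z_t$ depends only on the terms of $f$ with exponents in $p-L_0^\oplus$, so it is continuous in $f$. Thus the $\vartheta_p$ form a topological basis.
\end{proof}

\begin{prop}\label{prop:cone}
For either atlas, a nonzero element $f=\sum a_q\vartheta_q$ of $\widehat\cV$ is universally positive if and only if every $a_q$ is positive.
\end{prop}

\begin{proof}
One direction is Proposition \ref{prop:coeff}. For the other, fix $p\in L_\cV$. Only finitely many $q$ have $a_q\neq0$ and $p-q\in L_0^\oplus$. Let $k$ bound $|p-q|$ for these $q$. If $\cQ\in L_\R$ is generic and close to $p$, then the ray $\cQ+\R_{\geq0}p$ meets no $w^\perp$ with $w\in L_0^+$ and $|w|\leq k$. The last bend of a broken line with ends $(q,\cQ)$ and final exponent $p$ would lie on this ray and on such a hyperplane. So the broken line is straight and $q=p$.

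Hence $a_p$ is the coefficient of $z^p$ in $\iota_\cQ(f)$. By \eqref{eq:near}, this also holds for generic $\cQ\in L_{\cV,\R}$ close to $p$.
\end{proof}

\section{Quantum cluster algebras}\label{sec:cluster}

\subsection{The cluster chambers}

We recall the $c$-vectors \cite{NZ}, viewed in $L_0$. Start from $c_i=v_i$. If $c_j\in\epsilon L_0^+$ with $\epsilon=\pm1$, then mutation at $j$ changes them by
\begin{equation}\label{eq:cmut}
c_j\mapsto-c_j,\qquad c_i\mapsto c_i+[\epsilon\,\omega(c_i,c_j)]_+c_j\quad(i\neq j).
\end{equation}

\begin{thm}[{\cite[Thm.~1.24, Constr.~1.30, Cor.~3.9, \S5]{GHKK}}]\label{thm:classical}
After any sequence $\jj$ of mutations, the $c_i$ form a basis of $L_0$, and $c_i\in\epsilon_iL_0^+$ for some signs $\epsilon_i$. Let $\cC_\jj=\{y:\omega(c_i,y)\leq0\text{ for all }i\}$. In the classical limit, the following hold.
\begin{enumerate}
\item $f_y=1$ in the interior of $\cC_\jj$, and $f_y=\Psi(z^{\epsilon_ic_i})$ at generic points of the facet $\cC_\jj\cap c_i^\perp$.
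\item $\vartheta_{p,\cQ}=z^p$ for $p\in\cC_\jj\cap L$ and generic $\cQ\in\cC_\jj$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:chambers}
Statements (1) and (2) hold before taking the classical limit.
\end{lem}

\begin{proof}
A positive polynomial which vanishes at $t=1$ is zero. This gives (2). It also shows, by looking at the lowest nontrivial factor, that a product of elements $\EE(-\Omega_wz^w)$ with positive $\Omega_w$ is trivial if its classical limit is. This deals with the interior. On a facet, $w=\epsilon_ic_i$ is primitive in $L_0$, and $\Omega_w(y)$ is positive, bar-invariant and equal to $1$ at $t=1$. So $\Omega_w(y)=1$, and the remaining factors of $f_y$ are trivial as before.
\end{proof}

Write $\iota_\jj$ for the chart of $\cC_\jj$. By \eqref{eq:cmut}, mutation at $j$ moves to the cone on the other side of the $j$th facet. So it composes $\iota_\jj$ with $\Ad_{\Psi(z^{\epsilon c_j})}^{-\epsilon}$, where $\epsilon=\epsilon_j$.

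\subsection{Global monomials}

\begin{prop}\label{prop:global}
Every global monomial $f$ is a theta function.
\end{prop}

\begin{proof}
We claim that $\iota_\jj(f)$ is a Laurent polynomial, and that there is an automorphism $\tau$ of $(L,\omega)$ with $\tau(c_i)=v_i'$ and $\mu_\jj(f)=\tau(\iota_\jj(f))$. This is clear for the empty sequence. Assume it for $\jj$, put $g=\iota_\jj(f)$ and $c=c_j$, and mutate at $j$. Then $\mu_\jj(f)$ becomes $\tau(\Ad_{\Psi(z^c)}^{-1}g)$.

If $\epsilon_j=1$, then $g$ becomes $\Ad^{-1}_{\Psi(z^c)}g$, and \eqref{eq:cmut} agrees with \eqref{eq:mut}. So we keep $\tau$.

If $\epsilon_j=-1$, then $g$ becomes $\Ad_{\Psi(z^{-c})}g$. Let $T(q)=q+\omega(q,c)c$, an automorphism of $(L,\omega)$. Then
\[
\Ad_{\Psi(z^c)}^{-1}=T\circ\Ad_{\Psi(z^{-c})}.
\]
Indeed, both sides send $z^q$ to $z^q+z^{q+c}$ when $\omega(q,c)=1$, and these $z^q$ generate the skew-field. So we replace $\tau$ by $\tau T$. This takes the new $c_i$ to the new $v_i'$, since $b+[-b]_+=[b]_+$.

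These computations take place in the skew-field, and they show that the new $g$ is a Laurent polynomial there. By \eqref{eq:AdPsi}, the denominators met in computing it are polynomials in $z^{\epsilon_jc}$ with constant term $1$. So we get the same answer in the completed algebra. This proves the claim.

Now choose $\jj$ with $\mu_\jj(f)=z^q$. If $\omega(v_i',q)>0$ for some $i$, then by \eqref{eq:AdPsi} mutation at $i$ does not give a Laurent polynomial. Hence $p=\tau^{-1}(q)$ lies in $\cC_\jj$. By Lemma \ref{lem:chambers}, $\iota_\jj(f)=z^p=\iota_\jj(\vartheta_p)$. So $f=\vartheta_p$, and $p\in L_\cV$ because $z^p$ occurs in $f$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Propositions \ref{prop:coeff} and \ref{prop:global}. The charts are algebra maps, so $\vartheta_{p_1}\vartheta_{p_2}$ is universally positive. By Proposition \ref{prop:cone}, its theta coefficients are positive. This product is $t^{\omega(p_1,p_2)}z^{p_1+p_2}$ plus terms with exponents in $p_1+p_2+L_0^+$, which gives the rest of (3). Part (4) is immediate from Proposition \ref{prop:cone}.
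\end{proof}

\section{Reduction of positivity to reordering in a plane}\label{sec:red}

\subsection{The reordering theorem}\label{sec:reorder}

For $\varepsilon\in\Z/2$, let $\Sym_\varepsilon^k$ denote $\Sym^k$ if $\varepsilon=0$ and $\bigwedge^k$ if $\varepsilon=1$. For a graded space $U$ and an integer $h\geq1$, put
\[
\sS_h^\varepsilon(U;\zeta)=\sum_{k\geq0}\ch\big(\Sym_\varepsilon^k(U[x])\big)\,\zeta^k,\qquad\deg x=2h.
\]
By \eqref{eq:Eprod},
\begin{equation}\label{eq:SE}
\sS_1^\varepsilon(U;z^v)=\EE(t^{-1}\ch(U)\,z^v)\qquad\text{if $\ch U$ has parity $\varepsilon$.}
\end{equation}
Positivity needs only $h=1$. We use $h=2$ once, in \S\ref{sec:pL}.

Consider a real plane with coordinates $\ell,\eta$ and the form $\omega(a,b)=\eta(a)\ell(b)-\ell(a)\eta(b)$. A vector with $\ell>0$ has \textbf{slope} $\slp=\eta/\ell$. Let $w_1,\dots,w_r$ be such vectors, listed by weakly increasing slope, with $\omega(w_i,w_j)\in h\Z$. For $d,e\in\N^r$ put
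\[
w(d)=\sum_id_iw_i,\qquad m_{ij}=[\omega(w_i,w_j)]_+/h,\qquad m(d,e)=\sum_{i,j}m_{ij}d_ie_j,
\]
so that
\begin{equation}\label{eq:m}
h\,m(d,e)-h\,m(e,d)=\omega(w(d),w(e)).
\end{equation}
We work with formal series over $\Q((t))$ in symbols $\zeta^d$, where $\zeta^d\zeta^e=t^{\omega(w(d),w(e))}\zeta^{d+e}$. Write $\zeta_i$ for the generators. The symbols $\prod^\nearrow$ and $\prod^\searrow$ denote products in which the slope increases, respectively decreases, from left to right. Factors of equal slope commute. By induction on degree, a series with constant term $1$ has a unique factorization, in either order, into series of a single slope with constant term $1$.

\begin{thm}\label{thm:reorder}
Fix $\varepsilon_1,\dots,\varepsilon_r\in\Z/2$, and put $\varepsilon(d)=\sum_i\varepsilon_id_i+m(d,d)$. There are graded representations $X_d$ of $\fS_d$, concentrated in degrees $-h\,m(d,d)+2h\N$, such that for all graded spaces $U_1,\dots,U_r$,
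\begin{equation}\label{eq:reorder}
\sS_h^{\varepsilon_1}(U_1;\zeta_1)\cdots\sS_h^{\varepsilon_r}(U_r;\zeta_r)=\prod_{d\neq0}^{\searrow}\sS_h^{\varepsilon(d)}(W_d;\zeta^d),\qquad W_d=(X_d\otimes U^{\otimes d})^{\fS_d}.
\end{equation}
\end{thm}

The proof is in \S\ref{sec:poly}. In the rest of this section we deduce Theorem \ref{thm:walls}(a,b), by induction on $k=|v|$.

\subsection{Following a wall to infinity}\label{sec:flow}

Work modulo terms of degree greater than $k$, so that $\fD$ is finite. Choose a finite arrangement of rational hyperplanes which includes $w^\perp$ for all $w\in L_0^+$ with $|w|\leq k$, and for which every wall is a union of faces. For these $w$, the value $\Omega_w(y)$ depends only on the face of codimension one containing $y$. We extend it to the whole open face.

Let $y\in v^\perp$ be generic, and consider the ray $y+sv$, $s\geq0$, in $v^\perp$. A wall which contains $y+sv$ for arbitrarily large $s$ contains $v$, so it is incoming. Hence for large $s$, the value $\Omega_v(y+sv)$ is $1$ if $v$ is some $v_i$, and $0$ otherwise. These values satisfy (a) and (b).

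Since $y$ is generic, the ray misses all faces of codimension at least three. It meets faces of codimension two at finitely many points, and the span of such a face does not contain $v$. It suffices to show that (a) and (b) persist as $s$ decreases through one of these points $y_0$.

Let $\mathfrak j$ be the span of the face containing $y_0$, and let $\Gamma=\{w\in L_0:\omega(w,\mathfrak j)=0\}$. This is a saturated sublattice of $L_0$, of rank at most two, which contains $v$. If the rank is one, then all walls through $y_0$ lie in $v^\perp$. Consistency around $y_0$ then says that $\Omega_v$ does not change.

Suppose that the rank is two. Then $\mathfrak j=\Gamma^\perp$, and $\omega|_\Gamma\neq0$ because $v\notin\mathfrak j$. Give $\Gamma_\R$ coordinates as in \S\ref{sec:reorder}, with $\ell$ the degree. The plane $y_0+\Gamma_\R$ is transverse to $\mathfrak j$. For $w\in\Gamma\cap L_0^+$, it meets $w^\perp$ in the line $y_0+\R w$. Put $\Omega_w^\pm=\Omega_w(y_0\pm\delta w)$ for small $\delta>0$.

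Take a small circle about $y_0$ in this plane. Its two halves, run from the positive to the negative $\eta$-axis, cross each $w^\perp$ from $\omega(w,\cdot)<0$ to $\omega(w,\cdot)>0$. The half on the side $\ell>0$ meets the slopes in decreasing order, and the other half meets them in increasing order. So consistency gives
\begin{equation}\label{eq:joint}
\prod_w^{\nearrow}\EE(\Omega_w^+z^w)=\prod_w^{\searrow}\EE(\Omega_w^-z^w).
\end{equation}
We know (a) and (b) for $\Omega_w^+$ when $|w|<k$ or $w=v$. List these $w$ by weakly increasing slope as $w_1,\dots,w_r$. The other factors on the left have degree $k$, so they are central and do not affect $\Omega_v^-$. We must prove (a) and (b) for $\Omega_v^-$.

\subsection{Positivity and parity}

Apply Theorem \ref{thm:reorder} with $h=1$, $\varepsilon_i=\kappa(w_i)$ and $\ch U_i=t\Omega_{w_i}^+$. By \eqref{eq:kappa} we have $\varepsilon(d)=\kappa(w(d))$. The character of $W_d$ has this parity too. Substitute $z^{w(d)}$ for $\zeta^d$, and compare with \eqref{eq:joint} using \eqref{eq:SE}. Uniqueness of the factorization gives
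\begin{equation}\label{eq:sum}
t\,\Omega_v^-=\sum_{w(d)=v}\ch W_d.
\end{equation}
So $\Omega_v^-$ lies in $\N((t))$ and has parity $\kappa(v)+1$. It also lies in $\cO$, so the series converges for $0<t<1$ and stays bounded as $t\to1$. Its coefficients are non-negative integers, so only finitely many are nonzero. This proves (a).

\subsection{The pre-Lefschetz property}\label{sec:pL}

Suppose that $\kappa(v)=0$ and $v\notin2L_0$, and let $w(d)=v$. By \eqref{eq:sum} and (a), it suffices to show that $\ch W_d\in(1+t^2)\N((t))$.

Let $P$ be the set of $i$ with $d_i$ odd and $w_i\notin2L_0$. Then $v=\sum_{i\in P}w_i$ in $\Gamma/2\Gamma\cong(\Z/2)^2$. If $\kappa(w_i)=0$ for some $i\in P$, then $\ch U_i\in\cJ$ by (b), and Lemma \ref{lem:GL2} finishes the proof.

So assume that $\kappa(w_i)=1$ for all $i\in P$. None of these $w_i$ is then congruent to $v$. Their sum is congruent to $v$, so both of the other nonzero classes $a,b\in\Gamma/2\Gamma$ occur among them. Thus $d$ has at least two odd entries. Moreover $0=\kappa(a+b)=1+1+\omega(a,b)$ modulo $2$, so $\omega$ is even on $\Gamma$.

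We may therefore apply Theorem \ref{thm:reorder} again, with $h=2$ and with spaces $U_i'$ of character $(1+t^2)\ch U_i$. Call the resulting spaces $W_e'$. Since $\sS_2^\varepsilon(U_i';\zeta)=\sS_1^\varepsilon(U_i;\zeta)$, the left side of \eqref{eq:reorder} is unchanged. So the two right sides agree slope by slope, and we may compare their logarithms using
\[
\log\sS_h^\varepsilon(W;\zeta)=\sum_{n\geq1}\frac{(-1)^{\varepsilon(n-1)}}{n}\,\frac{(\ch W)(t^n)}{1-t^{2hn}}\,\zeta^n.
\]
For $e\notin2\N^r$, the coefficient of $\zeta^e$ involves only odd $n$, so the signs play no role. Induction on $e\notin2\N^r$ gives $\ch W_e/(1-t^2)=\ch W_e'/(1-t^4)$. In particular
\[
(1+t^2)\ch W_d=\ch W_d'.
\]
The right side lies in $(1+t^2)^2\N((t))$, by Lemma \ref{lem:GL2} with $j=2$. This proves (b), and completes the deduction of Theorem \ref{thm:walls}.\qed

\section{Two filtrations of a polynomial ring}\label{sec:poly}

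\subsection{Semistable quotients}

We keep the notation of \S\ref{sec:reorder}. Let $S=S_d$ be a set with $d_i$ elements of colour $i$, so that $\fS_d$ is its group of colour-preserving permutations. A subset has a \textbf{type} in $\N^r$, which counts its elements of each colour. We define $m$, $\ell$, $\eta$ and $\slp$ on subsets through their types and the map $w$. Until \S\ref{sec:final}, degree means ordinary polynomial degree.

For $A\subset S$, let $H(A)=\Q[x_a:a\in A]$. For disjoint $A,B\subset S$, put
\[
K(A,B)=\prod_{a\in A,\ b\in B}(x_a-x_b)^{m(\{a\},\{b\})},
\]
which has degree $m(A,B)$. A nonempty subset $E\subset A$ \textbf{destabilizes} $A$ if $\slp(E)>\slp(A)$. Let $\fa(A)\subset H(A)$ be the ideal generated by the $K(E,A\setminus E)$ for such $E$, and let $R(A)=H(A)/\fa(A)$.

Let $u_A$ be the mean of the $x_a$, $a\in A$. The generators of $\fa(A)$ are polynomials in the differences $x_a-x_{a'}$. So $R(A)=\bar R(A)[u_A]$, where $\bar R(A)$ is the subring generated by these differences. For a partition $\pi$ of $S$ into nonempty blocks, ordered or not, we get a quotient of $H(S)$:
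\[
R(\pi)=\bigotimes_{A\in\pi}R(A)=\bar R(\pi)[u_A:A\in\pi],\qquad\bar R(\pi)=\bigotimes_{A\in\pi}\bar R(A).
\]
For an ordered partition $\alpha=(A_1,\dots,A_n)$, write $A_{\leq i}=A_1\cup\dots\cup A_i$, and put
\[
K_\alpha=\prod_{i<j}K(A_i,A_j),\qquad\Delta_\alpha=\prod_{i<j}(u_{A_i}-u_{A_j})^{m(A_i,A_j)}.
\]
We use two observations.
\begin{enumerate}
\item[(K1)] In $R(\alpha)$, the part of $K_\alpha$ of top degree in the $u_A$ is $\Delta_\alpha$. This is a nonzero polynomial with rational coefficients, so $K_\alpha$ is not a zero divisor in $R(\alpha)$.
\item[(K2)] If $K_\alpha\neq0$ in $R(\pi)$, then no $A_{\leq i}\cap B$ destabilizes $B$, for $B\in\pi$. Indeed, $K(A_{\leq i}\cap B,B\setminus A_{\leq i})$ divides $K_\alpha$.
\end{enumerate}
Both lemmas below are proved by finding an $\fS_d$-invariant filtration by graded subspaces with the stated associated graded. This suffices, by Maschke's theorem.

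\subsection{The filtration by slopes}

Call an ordered partition \textbf{concave} if the slopes of its blocks strictly decrease.

\begin{lem}\label{lem:HN}
As graded representations of $\fS_d$,
\[
H(S)\cong\bigoplus_{\alpha\text{ concave}}K_\alpha\,R(\alpha).
\]
\end{lem}

\begin{proof}
For an ordered partition $\alpha$, let $P_\alpha$ be the piecewise linear function on $[0,\ell(S)]$ whose graph joins the origin and the points $(\ell(A_{\leq i}),\eta(A_{\leq i}))$. Call $\int P_\alpha$ the area of $\alpha$. Let $J_{\geq a}$ and $J_{>a}$ be the ideals generated by the $K_\alpha$ with $\alpha$ concave of area $\geq a$ and $>a$, respectively. They filter $H(S)$, since $K_{(S)}=1$. We claim that
\begin{equation}\label{eq:HNmap}
\bigoplus_{\alpha\text{ concave of area }a}R(\alpha)\longrightarrow J_{\geq a}/J_{>a},\qquad(f_\alpha)\mapsto\sum_\alpha K_\alpha f_\alpha,
\end{equation}
is well defined and bijective.

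Let $E$ destabilize a block $A_i$ of $\alpha$. Then $K_\alpha K(E,A_i\setminus E)=K_\beta$, where $\beta$ splits $A_i$ into $(E,A_i\setminus E)$, and $\beta$ has larger area than $\alpha$. The least concave majorant of $P_\beta$ is $P_\gamma$, for a concave $\gamma$ obtained by merging consecutive blocks of $\beta$. Since $K_\gamma$ divides $K_\beta$, we get $K_\beta\in J_{>a}$. So \eqref{eq:HNmap} is well defined, and it is clearly surjective.

Next let $\alpha$ and $\beta$ be concave, with $K_\beta\neq0$ in $R(\alpha)$. Let $B$ be the union of the first $j$ blocks of $\beta$. Then
\[
\eta(B)=\sum_i\eta(B\cap A_i)\leq\sum_i\slp(A_i)\,\ell(B\cap A_i)\leq P_\alpha(\ell(B)).
\]
The first inequality is (K2). The second holds because the slopes of the $A_i$ decrease, and it is strict unless $B$ fills up $A_1,A_2,\dots$ in order. As $P_\alpha$ is concave, we get $P_\beta\leq P_\alpha$. If $P_\beta=P_\alpha$, then $B=A_{\leq j}$ for every $j$, so $\beta=\alpha$.

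Thus the projection to $R(\alpha)$ kills $J_{>a}$ and every $K_\beta$ with $\beta\neq\alpha$ concave of area $a$. If $(f_\alpha)$ is in the kernel of \eqref{eq:HNmap}, then $K_\alpha f_\alpha=0$ in $R(\alpha)$. So $f_\alpha=0$ by (K1).
\end{proof}

\subsection{The filtration by degrees}

Call an unordered partition $\pi$ of $S$ \textbf{balanced} if every block has the slope of $S$. By \eqref{eq:m}, $m(A,B)=m(B,A)$ for sets of equal slope. So $\Delta_\pi$ is defined up to sign, and its degree is
\[
m(\pi)=\sum_{\{A,B\}\subset\pi,\ A\neq B}m(A,B).
\]
If $E$ destabilizes $S$, then $E\cap A$ destabilizes $A$ for some $A\in\pi$. Hence $R(\pi)$ is a quotient of $R(S)$. Likewise $R(\sigma)$ is a quotient of $R(\pi)$ when $\sigma$ is a balanced refinement of $\pi$.

Let $\deg_\pi f$ be the total degree in the $u_A$ of the image of $f$ in $R(\pi)$, with $\deg_\pi0=-\infty$. The derivation $\partial_A=\sum_{a\in A}\partial/\partial x_a$ acts on $R(\pi)$ as $\partial/\partial u_A$. So $\deg_\pi f\leq k$ means that all products of $k+1$ of the $\partial_A$, $A\in\pi$, kill the image of $f$. Define
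\[
V(S)=\{f\in\bar R(S):\deg_\pi f<m(\pi)\text{ for every balanced }\pi\neq\{S\}\}.
\]
This is a graded subrepresentation of $\bar R(S)$. Define $V(A)$ for $A\subset S$ in the same way, and put $V(\pi)=\bigotimes_{A\in\pi}V(A)$.

\begin{lem}\label{lem:deg}
As graded representations of $\fS_d$,
\[
R(S)\cong\bigoplus_{\pi\text{ balanced}}V(\pi)\otimes\Delta_\pi\,\Q[u_A:A\in\pi].
\]
\end{lem}

\begin{proof}
All partitions in this proof are balanced. Put $\delta_\pi(f)=\deg_\pi f-m(\pi)$. Order the pairs $(k,n)\in\N\times\{1,\dots,|S|\}$ lexicographically, and let
\[
F_{k,n}=\{f\in R(S):(\delta_\pi(f),|\pi|)\leq(k,n)\text{ for all }\pi\},
\]
where $|\pi|$ is the number of blocks. These subspaces exhaust $R(S)$. For $f\in F_{k,n}$ and $|\pi|=n$, let $\lambda_\pi(f)$ be the part of the image of $f$ in $R(\pi)$ which has degree $k+m(\pi)$ in the $u_A$. The common kernel of the $\lambda_\pi$ is the preceding step of the filtration. For $(k,n)=(0,1)$ it is zero, since $\delta_{\{S\}}(f)\geq0$ for $f\neq0$. It remains to show that $(\lambda_\pi)_\pi$ has image
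\begin{equation}\label{eq:image}
\bigoplus_{|\pi|=n}V(\pi)\otimes\Delta_\pi\,\Q[u_A:A\in\pi]_k,
\end{equation}
where the subscript $k$ denotes the homogeneous part of degree $k$.

\emph{Step 1: merging two blocks shows that $\Delta_\pi$ divides $\lambda_\pi(f)$.}
Let $\pi'$ be obtained by merging $A,B\in\pi$. Since $\delta_{\pi'}(f)\leq k$, we have
\[
\deg_{\pi'}f\leq k+m(\pi)-m(A,B).
\]
On $R(\pi)$ use the variables $u_A-u_B$ and $u_C$, $C\neq A$. The derivations attached to $\pi'$ are the partial derivatives in these $u_C$. So the image of $f$ has degree at most $k+m(\pi)-m(A,B)$ in them. Hence $(u_A-u_B)^{m(A,B)}$ divides every monomial of $\lambda_\pi(f)$. The forms $u_A-u_B$ are pairwise coprime. Expanding in a basis of $\bar R(\pi)$, we see that $\Delta_\pi$ divides $\lambda_\pi(f)$.

\emph{Step 2: splitting a block shows that $\lambda_\pi(f)$ has coefficients in $V(\pi)$.}
Let $\sigma$ be obtained from $\pi$ by replacing a block $A$ with a partition $\rho\neq\{A\}$ of $A$. Since $|\sigma|>n$, we have $\delta_\sigma(f)<k$, that is,
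\[
\deg_\sigma f<k+m(\pi)+m(\rho).
\]
Up to a nonzero scalar, each coefficient $g\in\bar R(\pi)$ of $\lambda_\pi(f)$ is obtained by applying $k+m(\pi)$ of the $\partial_C$, $C\in\pi$, to the image of $f$. Each $\partial_C$ is a sum of derivations attached to $\sigma$. So $\deg_\sigma g<m(\rho)$. As this holds for all $\rho$, we have $g\in V(A)\otimes\bigotimes_{C\neq A}\bar R(C)$. As this holds for all $A$, we have $g\in V(\pi)$. Thus the image is contained in \eqref{eq:image}.

\emph{Step 3: products fill out \eqref{eq:image}.}
Order the blocks of $\pi$ as $A_1,\dots,A_n$. Take $p\in\Q[u_A:A\in\pi]_k$ and polynomials $f_A\in H(A)$ representing elements of $V(A)$, and put
\[
f=p\,K_\pi\prod_{A\in\pi}f_A.
\]
We claim that $\delta_\rho(f)\leq k$ for every partition $\rho$ of $S$, with equality only if $\pi$ refines $\rho$. Given this, $f\in F_{k,n}$, and $\lambda_\rho(f)=0$ for all $\rho\neq\pi$ with $n$ blocks. Also $\lambda_\pi(f)=p\,\Delta_\pi\prod f_A$ by (K1). So the claim finishes the proof.

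We may assume that $K_\pi\neq0$ in $R(\rho)$. By (K2), each nonempty set $A_{\leq i}\cap B$ with $B\in\rho$ has slope at most $\slp(S)$. For fixed $i$ their union has slope $\slp(S)$, so they all have slope $\slp(S)$. It follows that the nonempty sets $A_i\cap B$ form a balanced partition $\sigma$ of $S$.

Write $K_\pi=K'K''$, where $K'$ collects the factors $x_a-x_b$ with $a$ and $b$ in the same block of $\rho$. If $E$ destabilizes $C=A_i\cap B$, then $E'=E\cup(A_{\leq i-1}\cap B)$ destabilizes $B$, and $K(E',B\setminus E')$ divides $K'K(E,C\setminus E)$. So multiplication by $K'$ is a well-defined map $R(\sigma)\to R(\rho)$. It commutes with the $\partial_B$, $B\in\rho$, and these are sums of derivations attached to $\sigma$. Therefore
\[
\deg_\rho f\ \leq\ \deg_\sigma\Big(pK''\prod_Af_A\Big)\ \leq\ k+\deg K''+\sum_{A\in\pi}\deg_{\rho|_A}f_A,
\]
where $\rho|_A$ is the partition induced on $A$. By the definition of $V(A)$, we have $\deg_{\rho|_A}f_A\leq m(\rho|_A)$, and the inequality is strict unless $\rho|_A=\{A\}$.

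Finally, $m(\rho)$ is the sum of $m(C,C')$ over the unordered pairs of blocks of $\sigma$ which lie in different blocks of $\rho$. The pairs inside one $A\in\pi$ contribute $m(\rho|_A)$, and the remaining pairs contribute $\deg K''$. So $\deg K''+\sum_Am(\rho|_A)=m(\rho)$, and the claim follows.
\end{proof}

\subsection{Proof of the reordering theorem}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:reorder}]
Now give each $x_a$ degree $2h$. Let $\chi_d$ be the one-dimensional representation $\bigotimes_i\sgn^{\varepsilon_i}$ of $\fS_d$, placed in degree $-h\,m(d,d)$. For a graded representation $Y$ of $\fS_d$, write
\[
\langle Y\rangle=(Y\otimes\chi_d\otimes U^{\otimes d})^{\fS_d}.
\]
We take $X_d=V(S_d)\otimes\chi_d$, so that $W_d=\langle V(S_d)\rangle$.

Since $\omega(w_i,w_j)\leq0$ for $i<j$, we have $\zeta_1^{d_1}\cdots\zeta_r^{d_r}=t^{-h\,m(d,d)}\zeta^d$. So the left side of \eqref{eq:reorder} is $\sum_d\ch\langle H(S_d)\rangle\,\zeta^d$. We now apply the two lemmas. When a group permutes the summands of a direct sum, each orbit contributes the invariants of one summand under its stabilizer.

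Orbits of concave partitions correspond to sequences of types $d^1,\dots,d^n$ of strictly decreasing slope. The stabilizer is $\prod_j\fS_{d^j}$, and it fixes $K_\alpha$. By \eqref{eq:m}, the degree of $K_\alpha\otimes\chi_d$ is
\[
2h\sum_{i<j}m(d^i,d^j)-h\,m(d,d)=\sum_{i<j}\omega(w(d^i),w(d^j))-h\sum_jm(d^j,d^j).
\]
The first sum on the right is the power of $t$ in $\zeta^{d^1}\cdots\zeta^{d^n}$. So Lemma \ref{lem:HN} gives
\begin{equation}\label{eq:byslope}
\sum_d\ch\langle H(S_d)\rangle\,\zeta^d=\prod_{\nu\in\R}^{\searrow}\Big(1+\sum_{\slp w(d)=\nu}\ch\langle R(S_d)\rangle\,\zeta^d\Big).
\end{equation}

Orbits of balanced partitions correspond to decompositions $d=\sum_ek_ee$ into types $e$ of the same slope as $d$. The stabilizer is $\prod_e(\fS_e^{k_e}\rtimes\fS_{k_e})$. The degree of $\Delta_\pi\otimes\chi_d$ is $-h\sum_ek_e\,m(e,e)$, by the same computation. The subgroup $\prod_e\fS_e^{k_e}$ fixes every $u_A$, so its invariants are $\bigotimes_eW_e[u]^{\otimes k_e}$. Exchanging two blocks of type $e$ multiplies $\Delta_\pi$ by $(-1)^{m(e,e)}$, and it acts on $\chi_d$ by $(-1)^{\sum_i\varepsilon_ie_i}$. So it exchanges the two factors $W_e[u]$ with the sign $(-1)^{\varepsilon(e)}$. Lemma \ref{lem:deg} therefore gives
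\[
\langle R(S_d)\rangle\cong\bigoplus_{\sum k_ee=d}\ \bigotimes_e\Sym_{\varepsilon(e)}^{k_e}(W_e[u]).
\]
Hence the factor of slope $\nu$ in \eqref{eq:byslope} is $\prod_{\slp w(e)=\nu}\sS_h^{\varepsilon(e)}(W_e;\zeta^e)$, as required.
\end{proof}

\begin{eg}
Take $r=2$, $h=1$, $\omega(w_2,w_1)=n>0$, $\varepsilon_i=1$ and $\ch U_i=t$. This is the collision of two initial walls. For $S=\{a,b\}$ of type $(1,1)$, we have $V(S)=\Q[x_a-x_b]/(x_a-x_b)^n$. So $\ch W_{(1,1)}=t[n]_t$, and the first outgoing factor is $\EE(-[n]_tz^{w_1+w_2})$.

Now let $n=1$, and let $S=\{a,a',b,b'\}$ have type $(2,2)$. The graded pieces of $\bar R(S)$ have dimensions $1,3,2,2,\dots$, and there are two nontrivial balanced partitions. The degree bounds leave the span of $1$ and $x_a+x_{a'}-x_b-x_{b'}$. The group $\fS_{(2,2)}$ acts trivially on this span, so $W_{(2,2)}=0$, in agreement with the pentagon identity.
\end{eg}

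\end{document}
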